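\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}

\title[A direct proof of the balayage theorem]{A direct proof of the balayage
theorem on a~locally compact space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 31C15}
\keywords{Inner and outer balayage, perfect kernel, domination principle,
orthogonal projection}

\begin{document}

\begin{abstract}
We give a short proof of Zorii's theorem on the existence and the
characterizations of inner balayage of a positive measure of finite energy to an
arbitrary subset of a locally compact space. The hypotheses are the original
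ones: the energy, consistency, and domination principles. The proof treats all
sets at once. It needs no exhaustion by compact sets and no convergence theorem
for potentials. These are replaced by a single application of the fact that the
maximum of two potentials is lower semicontinuous. The exhaustion theorem and
the theorem on outer balayage to Borel sets are then recovered as consequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This note concerns sweeping on a locally compact Hausdorff space $X$ with
respect to a symmetric, lower semicontinuous (l.s.c.)\ kernel
$\kappa:X\times X\to[0,\infty]$. The energy, consistency, and domination
principles, recalled in Sect.~\ref{sec-basic}, are in force throughout.

Let $\mu$ be a positive Radon measure of finite energy, and let $A\subset X$.
For the Newtonian kernel, H.~Cartan \cite{Ca1,Ca2} obtained the balayage of
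$\mu$ to $A$ by orthogonal projection in the energy norm. For general kernels,
B.~Fuglede \cite[Theorem~4.12]{F3} established balayage to quasiclosed sets.
N.~Zorii \cite[Theorem~4.3]{Z1} then proved the following for \emph{arbitrary}
$X$ and $A$. Let $\E'_A$ be the closure, in the energy norm, of the cone of
positive measures of finite energy concentrated on $A$. Then the projection of
$\mu$ onto $\E'_A$ has the least potential among the positive measures of finite
energy whose potentials majorize that of $\mu$ nearly everywhere on $A$. It is
also the only member of $\E'_A$ whose potential equals that of $\mu$ nearly
everywhere on $A$. This is the main theorem of \cite{Z1}. Its counterpart for
outer balayage to Borel sets \cite[Theorem~9.4]{Z1} is derived from it.

The difficulty is that the projection need not be concentrated on $A$. The
domination principle asks for an inequality almost everywhere with respect to
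the projection, whereas inequalities are given only on $A$. In
\cite[Sects.~5, 6]{Z1} this is overcome in four stages.
\begin{itemize}
\item[(1)] The projections associated with the compact sets $K\subset A$ are
shown to form a Cauchy net, and its limit is identified.
\item[(2)] The balayage problem is solved for each $K$.
\item[(3)] The resulting potentials are shown to increase with $K$. Their limit
is identified by Fuglede's theorem on quasi-everywhere convergence
\cite[Theorem~3.6]{F3}, which rests on his theory of quasicompact sets.
\item[(4)] Minimality and uniqueness are carried over from $K$ to $A$ by two
more passages to the limit.
\end{itemize}
The later papers \cite{Z2,Z3,Z4} quote the theorem from \cite{Z1}. Its extension
to certain measures of infinite energy \cite[Sect.~3.1]{Z4} again proceeds by
exhaustion and a convergence theorem for potentials.

We show that the detour through compact sets is unnecessary. \emph{An inequality
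between two potentials of finite energy that holds nearly everywhere on $A$
holds almost everywhere for every measure in $\E'_A$} (Lemma~\ref{l-key}). To
see this, one integrates the maximum of the two potentials against an
approximating sequence of measures. After that, the variational argument
customary for compact sets applies directly to $A$.

Sect.~\ref{sec-basic} contains the definitions and the textbook facts that we
use. The theorem is stated in Sect.~\ref{sec-inner} and proved in
Sects.~\ref{sec-key} and \ref{sec-proof}. Its consequences, including outer
balayage, are given in Sects.~\ref{sec-further} and \ref{sec-outer}. The results
on balayage are Zorii's, and our contribution is the proof. See
Sect.~\ref{sec-comments} for its relation to earlier arguments.

\section{Basic facts of potential theory}\label{sec-basic}

Measures are Radon measures in the sense of \cite{B}, and ``$\sigma$-a.e.''\
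means outside a set of outer $\sigma$-measure zero. The \emph{vague} topology is
that of pointwise convergence on continuous functions of compact support. A
measure $\sigma\geqslant0$ is \emph{concentrated on} $A$ if $X\setminus A$ is
locally $\sigma$-negligible.

We need two facts from integration theory \cite[Chapter~IV]{B}. First, if
$h:X\to[0,\infty]$ is l.s.c.\ and a net of positive measures $\sigma_j$ tends
vaguely to $\sigma$, then
\begin{equation}\label{lsc}
\int h\,d\sigma\leqslant\liminf_j\int h\,d\sigma_j.
\end{equation}
Second, if $\sigma$ is concentrated on $A$, $f\geqslant0$ is
$\sigma$-integrable, and $B$ is Borel, then
\begin{equation}\label{reg}
\int_Bf\,d\sigma=\sup\Bigl\{\int_Kf\,d\sigma:\ K\subset A\cap B\text{ compact}\Bigr\}.
\end{equation}
This is inner regularity. Each set $B\cap\{f>1/k\}$, $k\in\mathbb N$, is
integrable, so up to a negligible set it is a countable union of compact subsets
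of $A\cap B$. No countability assumption on $X$ is involved.

The \emph{potential} and the \emph{mutual energy} of positive measures are
\[
\kappa\mu(x):=\int\kappa(x,y)\,d\mu(y),\qquad
(\mu,\nu):=\int\kappa\mu\,d\nu=\int\kappa\nu\,d\mu.
\]
The function $\kappa\mu$ is l.s.c. Let $\E^+$ be the cone of all
$\mu\geqslant0$ with $(\mu,\mu)<\infty$, and put $\E:=\E^+-\E^+$. The three
hypotheses on $\kappa$ are used in the following form (see
\cite[Sects.~3.1, 3.3]{F1} for the first two, which together say that $\kappa$
is \emph{perfect}).
\begin{itemize}
\item \emph{Energy principle.} The mutual energy extends to an inner product on
$\E$. Its norm $\|\cdot\|$ defines the \emph{strong} topology.
\item \emph{Consistency.} The cone $\E^+$ is strongly complete, and strong
convergence in $\E^+$ implies vague convergence to the same limit.
\item \emph{Domination principle.} If $\lambda,\nu\in\E^+$ and
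$\kappa\lambda\leqslant\kappa\nu$ $\lambda$-a.e., then
$\kappa\lambda\leqslant\kappa\nu$ on $X$.
\end{itemize}

For $A\subset X$, let $\E^+_A$ be the convex cone of all $\sigma\in\E^+$
concentrated on $A$, and let $\E'_A\subset\E^+$ be its strong closure. As
$\E'_A$ is convex and complete, each $\mu\in\E^+$ has a unique nearest point
$\lambda$ in $\E'_A$, its \emph{orthogonal projection}. Comparison of $\lambda$
with $\lambda+t\sigma$ and with $t\lambda$, $t>0$, gives
\begin{equation}\label{proj}
(\mu,\sigma)\leqslant(\lambda,\sigma)\text{ \ for all }\sigma\in\E'_A,\qquad
(\mu,\lambda)=(\lambda,\lambda).
\end{equation}

The \emph{inner} and \emph{outer capacities} of $E\subset X$ are given by
\begin{align*}
1/c_*(E)&:=\inf\bigl\{\|\sigma\|^2:\ \sigma\in\E^+_E,\ \sigma(X)=1\bigr\},\\
c^*(E)&:=\inf\bigl\{c_*(D):\ D\supset E\text{ open}\bigr\}.
\end{align*}
A property holds \emph{nearly everywhere} (n.e.), resp.\ \emph{quasi-everywhere}
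(q.e.), on $A$ if the subset of $A$ where it fails has inner, resp.\ outer,
capacity zero. Restricting a positive measure does not increase its energy, and
a nonzero measure concentrated on $E$ charges some compact subset of $E$. Hence
\begin{equation}\label{null}
c_*(E)=0\iff\sigma(K)=0\text{ for all $\sigma\in\E^+$ and all compact $K\subset E$}.
\end{equation}

\section{Inner balayage}\label{sec-inner}

For $\mu\in\E^+$ and an arbitrary set $A\subset X$, put
\[
\Lambda_{A,\mu}:=\bigl\{\nu\in\E^+:\ \kappa\nu\geqslant\kappa\mu\text{ \ n.e.\ on }A\bigr\}.
\]

\begin{definition}[{\cite[Definition~4.1]{Z1}}]\label{def-inner}
An \emph{inner balayage} of $\mu$ to $A$ is a measure $\mu^A\in\E^+$ such that
\begin{equation}\label{def}
\kappa\mu^A(x)=\inf_{\nu\in\Lambda_{A,\mu}}\kappa\nu(x)\text{ \ for every }x\in X.
\end{equation}
\end{definition}

\begin{theorem}[{Zorii \cite[Theorem~4.3]{Z1}}]\label{th-main}
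Every $\mu\in\E^+$ has exactly one inner balayage $\mu^A$ to every
$A\subset X$. It is the orthogonal projection of $\mu$ onto $\E'_A$, that is,
the unique measure in $\E'_A$ with
\begin{equation}\label{dist}
\|\mu-\mu^A\|=\min_{\nu\in\E'_A}\|\mu-\nu\|=\inf_{\nu\in\E^+_A}\|\mu-\nu\|.
\end{equation}
It satisfies
\begin{align}
\kappa\mu^A&=\kappa\mu\text{ \ n.e.\ on }A,\label{ne}\\
\kappa\mu^A&=\kappa\mu\text{ \ $\mu^A$-a.e.},\label{ae}\\
\kappa\mu^A&\leqslant\kappa\mu\text{ \ on }X.\label{ev}
\end{align}
In particular, $\mu^A\in\Lambda_{A,\mu}$, so that the infimum in \eqref{def} is
attained. No other measure in $\E'_A$ satisfies \eqref{ne}.
\end{theorem}

The proof (Sect.~\ref{sec-proof}) rests on the following lemma.

\section{On inequalities between potentials}\label{sec-key}

\begin{lemma}\label{l-key}
For $\mu,\nu\in\E^+$ and $A\subset X$, the following are equivalent:
\begin{itemize}
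\item[\rm(i)] $\kappa\mu\leqslant\kappa\nu$ n.e.\ on $A$;
\item[\rm(ii)] $\kappa\mu\leqslant\kappa\nu$ $\sigma$-a.e.\ for every $\sigma\in\E'_A$;
\item[\rm(iii)] $(\mu,\sigma)\leqslant(\nu,\sigma)$ for every $\sigma\in\E'_A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the Borel set $\{\kappa\mu>\kappa\nu\}$. Then (i) means that
$c_*(A\cap N)=0$.

(i)$\Rightarrow$(ii). If $\sigma\in\E^+_A$, then $\kappa\mu$ is
$\sigma$-integrable, and $\int_N\kappa\mu\,d\sigma=0$ by \eqref{reg} and
\eqref{null}. Since $\kappa\mu>0$ on $N$, the set $N$ is $\sigma$-negligible.

Now let $\sigma\in\E'_A$, and choose a sequence $\sigma_j\in\E^+_A$ tending to
$\sigma$ strongly, hence vaguely. The function $h:=\max(\kappa\mu,\kappa\nu)$ is
l.s.c., and we have just seen that $h=\kappa\nu$ $\sigma_j$-a.e. By \eqref{lsc}
and the continuity of the inner product,
\begin{equation}\label{key}
\int h\,d\sigma\leqslant\liminf_j\int h\,d\sigma_j
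=\lim_j\,(\nu,\sigma_j)=\int\kappa\nu\,d\sigma<\infty.
\end{equation}
As $h\geqslant\kappa\nu$ everywhere, this forces $h=\kappa\nu$ $\sigma$-a.e.,
which is (ii).

(ii)$\Rightarrow$(iii). Integrate with respect to $\sigma$.

(iii)$\Rightarrow$(i). If $c_*(A\cap N)>0$, there is a nonzero
$\sigma\in\E^+_{A\cap N}\subset\E'_A$. Then
$(\mu,\sigma)-(\nu,\sigma)=\int_N(\kappa\mu-\kappa\nu)\,d\sigma>0$, contrary to
(iii).
\end{proof}

\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

Let $\lambda$ be the orthogonal projection of $\mu$ onto $\E'_A$. It satisfies
\eqref{dist}, because $\E^+_A$ is dense in $\E'_A$.

By \eqref{proj}, condition (iii) of Lemma~\ref{l-key} holds with $\nu=\lambda$.
Thus $\kappa\mu\leqslant\kappa\lambda$ both n.e.\ on $A$ and $\lambda$-a.e.
Again by \eqref{proj}, these two potentials have the same finite integral with
respect to $\lambda$. Therefore
\begin{equation}\label{step}
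\lambda\in\Lambda_{A,\mu}\quad\text{and}\quad
\kappa\lambda=\kappa\mu\text{ \ $\lambda$-a.e.}
\end{equation}

Let $\nu\in\Lambda_{A,\mu}$. Since $\lambda\in\E'_A$, the implication
(i)$\Rightarrow$(ii) gives $\kappa\lambda=\kappa\mu\leqslant\kappa\nu$
$\lambda$-a.e. By the domination principle,
\[
\kappa\lambda\leqslant\kappa\nu\text{ \ on }X.
\]
As $\lambda$ itself lies in $\Lambda_{A,\mu}$, it is an inner balayage. The
choice $\nu=\mu$ yields \eqref{ev}, which together with \eqref{step} yields
\eqref{ne} and \eqref{ae}.

It remains to check the two uniqueness assertions. If $\theta\in\E^+$ is another
inner balayage, then $\kappa\theta=\kappa\lambda$ on $X$. If instead
$\theta\in\E'_A$ and $\kappa\theta=\kappa\mu$ n.e.\ on $A$, then
(i)$\Rightarrow$(iii), applied to this equality and to \eqref{ne}, each read as
two inequalities, gives
\begin{equation}\label{orth}
(\theta,\sigma)=(\mu,\sigma)=(\lambda,\sigma)\text{ \ for all }\sigma\in\E'_A.
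\end{equation}
In either case $\theta-\lambda$ is orthogonal to both $\theta$ and $\lambda$.
Hence $\|\theta-\lambda\|=0$, and $\theta=\lambda$.\qed

\section{Further properties of inner balayage}\label{sec-further}

Convergence under exhaustion \cite[Theorem~4.8]{Z1} is a step of the original
proof. Here it follows from the theorem. We write $K\uparrow A$ when $K$ runs
through the compact subsets of $A$, directed by inclusion.

\begin{corollary}\label{cor-conv}
Let $\mu\in\E^+$ and $A\subset X$. As $K\uparrow A$, we have $\mu^K\to\mu^A$
strongly and vaguely, and $\kappa\mu^K\uparrow\kappa\mu^A$ at every point of $X$.
\end{corollary}

\begin{proof}
By \eqref{orth}, $\mu-\mu^A$ is orthogonal to $\E'_A$, so that
\[
\|\mu-\tau\|^2=\|\mu-\mu^A\|^2+\|\mu^A-\tau\|^2\text{ \ for all }\tau\in\E'_A.
\]
Hence $\mu^K$ is also the point of $\E'_K$ nearest to $\mu^A$. For any
$\sigma\in\E^+_A$, therefore,
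\[
\|\mu^A-\mu^K\|\leqslant\bigl\|\mu^A-\sigma|_K\bigr\|
\leqslant\|\mu^A-\sigma\|+\Bigl(\int_{X\setminus K}\kappa\sigma\,d\sigma\Bigr)^{1/2}.
\]
The first term on the right can be made arbitrarily small by the choice of
$\sigma$, and the second tends to $0$ as $K\uparrow A$, by \eqref{reg}. This
proves strong, hence vague, convergence.

If $B\subset B'$, then $\Lambda_{B',\mu}\subset\Lambda_{B,\mu}$. So by
\eqref{def} the potentials $\kappa\mu^K$ increase with $K$ and do not exceed
$\kappa\mu^A$. Their limit at $x$ is at least $\kappa\mu^A(x)$, by \eqref{lsc}
with $h=\kappa(x,\cdot)$.
\end{proof}

We also recover the version with bounded total mass \cite[Theorem~4.6]{Z1}. It
assumes \emph{Frostman's maximum principle}: if $\gamma\in\E^+$ and
$\kappa\gamma\leqslant1$ on the support of $\gamma$, then
$\kappa\gamma\leqslant1$ on $X$.

\begin{corollary}\label{cor-mass}
Under Frostman's maximum principle, $\mu^A(X)\leqslant\mu(X)$. If moreover
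$\mu(X)\leqslant q<\infty$, then Theorem~\ref{th-main} stays true, with the same
$\mu^A$, when $\Lambda_{A,\mu}$ and $\E^+_A$ are restricted to measures of total
mass at most $q$, and $\E'_A$ is replaced by the strong closure of the
restricted $\E^+_A$.
\end{corollary}

\begin{proof}
Every compact $Q\subset X$ has a capacitary measure $\gamma\in\E^+$, with
$\kappa\gamma\geqslant1$ n.e.\ on $Q$ and $\kappa\gamma\leqslant1$ on the
support of $\gamma$ \cite[Theorem~4.1]{F1}. The first inequality holds
$\mu^A$-a.e.\ on $Q$ by \eqref{reg} and \eqref{null}, and the second holds on
$X$ by hypothesis. Using \eqref{ev}, we get
\[
\mu^A(Q)\leqslant(\gamma,\mu^A)\leqslant(\gamma,\mu)\leqslant\mu(X).
\]
Thus $\mu^A(X)\leqslant\mu(X)$, and $\mu^A$ lies in the restricted
$\Lambda_{A,\mu}$. For compact $K\subset A$, the measure $\mu^K$ likewise has
mass at most $q$. It is supported by $K$, being a vague limit of such measures.
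By Corollary~\ref{cor-conv}, $\mu^A$ lies in the strong closure of the
restricted $\E^+_A$. Finally, the extremal and uniqueness properties of $\mu^A$
persist in any subclass that contains $\mu^A$.
\end{proof}

\section{Outer balayage}\label{sec-outer}

\begin{definition}[{\cite[Definition~9.1]{Z1}}]
An \emph{outer balayage} $\mu^{*A}$ of $\mu\in\E^+$ to $A$ is defined as in
Definition~\ref{def-inner}, with $\Lambda_{A,\mu}$ replaced by
\[
\Lambda^*_{A,\mu}:=\bigl\{\nu\in\E^+:\ \kappa\nu\geqslant\kappa\mu\text{ \ q.e.\ on }A\bigr\}.
\]
\end{definition}

Recall that a space is \emph{perfectly normal} if it is normal and its closed
sets are of class $G_\delta$.

\begin{theorem}[{Zorii \cite[Theorem~9.4]{Z1}}]\label{th-outer}
Let $X$ be $\sigma$-compact and perfectly normal, let $A\subset X$ be Borel, and
let $\mu\in\E^+$. Then $\mu^{*A}$ exists, is unique, and equals $\mu^A$. It is
thus the orthogonal projection of $\mu$ onto $\E'_A$, and it satisfies
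\eqref{dist}, \eqref{ae}, and \eqref{ev}. Moreover, it is the only measure in
$\E'_A$ with
\[
\kappa\mu^{*A}=\kappa\mu\text{ \ q.e.\ on }A.
\]
\end{theorem}

The deduction is the same as in \cite[Sect.~9.2]{Z1}, and it uses the same
special case of Fuglede's capacitability theorem \cite[Theorem~4.5]{F1}:
\emph{for a perfect kernel on a $\sigma$-compact, perfectly normal, locally
compact space, $c_*(E)=c^*(E)$ for every Borel set $E$.}

\begin{proof}
For every $\nu\in\E^+$, the sets $A\cap\{\kappa\nu<\kappa\mu\}$ and
$A\cap\{\kappa\nu\ne\kappa\mu\}$ are Borel, so their inner and outer capacities
agree. Hence $\Lambda^*_{A,\mu}=\Lambda_{A,\mu}$, and $\kappa\nu=\kappa\mu$
holds q.e.\ on $A$ exactly when it holds n.e.\ on $A$. Each assertion is now the
corresponding assertion of Theorem~\ref{th-main}.
\end{proof}

Consequently, for such $X$ and $A$, Corollaries~\ref{cor-conv} and
\ref{cor-mass} hold for outer balayage as well.

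\section{Comments}\label{sec-comments}

\begin{itemize}
\item[1.] The pattern of Sect.~\ref{sec-proof} (project, obtain equality almost
everywhere, apply domination) is the Gauss variational method in Cartan's
Hilbert space form \cite{Ca1,Ca2}. It is used for quasiclosed sets in \cite{F3}
and for compact sets in \cite[Sect.~5]{Z1}. With $\E^+_A$ in place of $\E'_A$,
Lemma~\ref{l-key} is a standard part of that method. The step added here is
\eqref{key}, which we have not seen used for this purpose.

\item[2.] The closest relative of that step is in Fuglede's work. Potentials of
finite energy are quasicontinuous for a consistent kernel \cite{F3}, so the set
$\{\kappa\mu\leqslant\kappa\nu\}$ is quasiclosed. His results on limits of
measures carried by a quasiclosed set \cite[Corollary~6.2]{F2} would then also
give (i)$\Rightarrow$(ii). Positive parts such as $(\kappa\mu-\kappa\nu)^+$
appear in \cite[Sects.~2, 3]{F3}, where they are handled by that theory.
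Inequality \eqref{key} avoids the theory by splitting $(\kappa\mu-\kappa\nu)^+$
as $h-\kappa\nu$. The vague topology controls the first term, and the strong
topology controls the second.

\item[3.] The only property of capacity used for Theorem~\ref{th-main} is the
description \eqref{null} of its null sets. Not even subadditivity is needed.
Outer capacity and capacitability enter only in Sect.~\ref{sec-outer}, to
replace ``n.e.''\ by ``q.e.''

\item[4.] The domination principle is applied once, after \eqref{step}. Thus
Lemma~\ref{l-key} and \eqref{step} hold for every perfect kernel and every set
$A$. This covers the Riesz kernels $|x-y|^{\alpha-n}$ on $\mathbb R^n$ of all
orders $0<\alpha<n$.
\end{itemize}

\end{document}
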